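# A SHORT PROOF OF EXEL'S THEOREM ON CONSONANT INVERSE SEMIGROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel has shown that two inverse semigroups have isomorphic tight groupoids, spectral order included, exactly when they are consonant, and that in this case both admit consonances into a single inverse semigroup. We give a short, self-contained proof.

The proof uses representations by compact slices that satisfy four elementary conditions. We call them *models*. Any two models of an inverse semigroup are isomorphic, and a homomorphism is a consonance exactly when it pulls a model back to a model. The theorem follows from these two facts. So do Exel's characterization of the tight envelope and his duality for tight-like groupoids.

## 1. Introduction

Since the work of Renault [12] and Paterson [10], C\*-algebras generated by partial isometries have often been studied by passing from an inverse semigroup $S$ to an étale groupoid. For many algebras of combinatorial origin the appropriate choice is Exel's tight groupoid $G_\tau(S)$ [3]. Very different semigroups may share this groupoid, so one is led to ask:

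*How much of an inverse semigroup does its tight groupoid remember?*

Exel gives an answer in [5]. He equips $G_\tau(S)$ with the *spectral order*, which comes from inclusion of filters, and he singles out certain homomorphisms, the *consonances*. Two inverse semigroups are *consonant* if a finite chain of consonances, pointing in either direction, joins them. His result [5, Theorem 9.5] is the following.

**Theorem.** *For inverse semigroups $S_1$ and $S_2$ with zero, these conditions are equivalent:*

(i) *there is an isomorphism of topological groupoids $G_\tau(S_1)\to G_\tau(S_2)$ which is also an isomorphism for the spectral orders,*

(ii) *$S_1$ is consonant to $S_2$,*

(iii) *some inverse semigroup $T$ receives consonances $S_1\to T\leftarrow S_2$.*

The original proof is developed over Sections 2–9 of [5]. It starts with semilattices, where a dual map between tight spectra must be shown to be well defined, surjective and order-injective. This map is inverted, made into a covariant pair and extended to germs. Injectivity, surjectivity and the order are then examined again for groupoids. A separate study of up-sets produces $T$.

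We proceed differently. We isolate four properties of the canonical representation of $S$ by slices of $G_\tau(S)$, and we call any representation having them a *model* of $S$. We then prove two facts:

- any two models of $S$ are isomorphic (Theorem 4.1);
- if $\pi$ is a model of $T$, then $h:S\to T$ is a consonance if and only if $\pi\circ h$ is a model of $S$ (Theorem 5.1).

The second fact does the work in both directions. A consonance $S\to T$ makes $G_\tau(T)$ carry a model of $S$, and this gives (ii)⇒(i). Under (i), one groupoid carries models of both $S_1$ and $S_2$. Both factor through the model formed by its compact up-slices, and this gives (iii).

Semilattices need no separate treatment. We use neither dual maps, nor covariant pairs, nor the formula for the action on the tight spectrum. Germs appear only when we check that the canonical representation is a model. The proof is complete at the end of Section 5, and Section 6 deduces two other main results of [5]. We do not recover the separate criteria in [5] for an induced map to be injective or surjective.

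Several ingredients have precedents. The definitions in Section 2, and the choice of $T$, are Exel's. Lemmas (3.4) and (3.5) adapt [5, 3.12, 8.6 and 8.10] to arbitrary models, and the compactness argument for up-sets is familiar from Priestley duality [11]. Describing an arrow by the filter of slices containing it is the viewpoint of [7, 9], and a distributive completion leading to the tight groupoid is constructed in [8]. Theorem (4.1) is a variant of Exel's reconstruction of a groupoid from a basis of compact slices [4, Theorem 4.8]. Bice and Starling [1, 2] extended that reconstruction to *pseudobases*, and our axioms are patterned on theirs, with the order added and the representation allowed to be non-injective. What we contribute is the criterion (5.1) and the reduction of the theorem to it.

No result of [5] is used in our proofs. The only facts assumed are the standard ones recalled in the next section, for which see [3, 6, 10].

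## 2. Preliminaries

All inverse semigroups have a zero, and all homomorphisms preserve it. We write $E(S)$ for the set of idempotents of $S$. The natural order is given by $u\le s\Leftrightarrow u=su^*u$, and it holds exactly when $u=se$ for some idempotent $e$. Homomorphisms preserve inverses and the natural order.

**2.1. Definition.** Let $S$ be an inverse semigroup.

(a) A *cover* for $e\in E(S)$ is a finite set $C$ of idempotents below $e$ such that no nonzero idempotent $g\le e$ satisfies $gc=0$ for all $c\in C$.

(b) For $s,t\in S$, we write $s\preccurlyeq t$ if $s^*s$ has a cover $C$ with $sc=tc$ for all $c\in C$. We write $s\approx t$ if $s\preccurlyeq t$ and $t\preccurlyeq s$.

**2.2. Definition.** A homomorphism $h:S\to T$ is

(a) *tightly injective* if $h(s)\approx h(u)$ implies $s\approx u$,

(b) *tightly surjective* if each $t\in T$ admits a finite set $R\subseteq S$ such that $h(s)\preccurlyeq t$ for all $s\in R$, and $\{h(s^*s)t^*t:s\in R\}$ is a cover for $t^*t$,

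(c) a *consonance* if it has both properties.

The unit space $G^{(0)}$ of an étale groupoid $G$ is assumed to be locally compact and Hausdorff, but $G$ need not be Hausdorff. The source and range maps are $d$ and $r$. A *slice* is an open set on which both are injective. The map $d$ carries a slice $U$ homeomorphically onto the open set $d(U)$, so slices are Hausdorff.

Under the product of subsets, the slices form an inverse semigroup $G^{op}$, in which $U^*=U^{-1}$ and $U^*U=d(U)$. Its natural order is inclusion. Its idempotents are the open subsets of $G^{(0)}$, and they multiply by intersection.

**2.3. Definition.** A *groupoid with order* is an étale groupoid $G$ together with a partial order on its elements. An *isomorphism* of such objects is a groupoid isomorphism which is also a homeomorphism and an order-isomorphism. An *up-set* is a subset which, along with any $\gamma$, contains all $\delta\ge\gamma$. We write $\mathcal U(G)$ for the set of compact *up-slices*, that is, compact slices which are up-sets.

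We now recall the tight groupoid [3, Sections 4, 7, 10 and 12]. Let $E=E(S)$. A *filter* is a nonempty subset of $E\setminus\{0\}$ which is closed upwards and under products. It is *tight* if it meets every cover of each of its elements. The tight filters form a subspace $\widehat E_\tau$ of $\{0,1\}^E$. The sets
$$D_e=\{\xi\in\widehat E_\tau:e\in\xi\}$$
are compact and open, and the sets $D_e\setminus\bigcup_{f\in F}D_f$, with $F\subseteq E$ finite, form a basis.

The elements of $G_\tau(S)$ are the germs $[s,\xi]$, where $\xi\in D_{s^*s}$. Two germs $[s,\xi]$ and $[t,\eta]$ are equal when $\xi=\eta$ and $se=te$ for some $e\in\xi$. In particular $[s,\xi]=[se,\xi]$ for all $e\in\xi$. The groupoid $G_\tau(S)$ is étale, its unit space is $\widehat E_\tau$, and $d([s,\xi])=\xi$. The sets
$$\Delta_s=\{[s,\xi]:\xi\in D_{s^*s}\}$$
are compact slices, $\Delta_e=D_e$ for $e\in E$, and $\Delta:S\to G_\tau(S)^{op}$ is a homomorphism.

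Finally, the *spectral order* is defined by declaring that $\gamma\le\delta$ when one can write
$$\gamma=[s,\xi],\qquad \delta=[s,\eta],\qquad \xi\subseteq\eta .$$
That this is a partial order will be checked in (3.3).

## 3. Models

Given a homomorphism $\pi:s\in S\mapsto\pi_s\in G^{op}$ and an element $\gamma\in G$, we put
$$\pi^\gamma=\{s\in S:\gamma\in\pi_s\}.$$

**3.1. Definition.** Let $G$ be a groupoid with order. A homomorphism $\pi:S\to G^{op}$ with compact values is a *model* of $S$ on $G$ if

(a) $\pi_s\neq\varnothing$ whenever $s\ne0$,

(b) every nonempty open subset of $G^{(0)}$ contains a nonempty $\pi_s$,

(c) each $\pi^\gamma$ is nonempty, and any two of its elements have a common lower bound in $\pi^\gamma$,

(d) $\gamma\le\delta$ if and only if $\pi^\gamma\subseteq\pi^\delta$.

**3.2. Remark.** In (b) we may take $s$ to be idempotent, because $\pi_s\subseteq G^{(0)}$ implies $\pi_s=\pi_{s^*s}$. By (d), each $\pi_s$ is an up-set, and $\gamma$ is determined by $\pi^\gamma$. By (c), if $s\in\pi^\gamma$, then the elements $u\le s$ of $\pi^\gamma$ form a downward directed set whose upward closure is $\pi^\gamma$. For any $u\le s$, the set $\pi_u$ is clopen in the compact Hausdorff space $\pi_s$.

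**3.3. Proposition.** *The spectral order is a partial order, and $\Delta$ is a model of $S$ on $G_\tau(S)$.*

*Proof.* (a) If $s\neq0$, Zorn's Lemma gives a maximal filter $\xi$ containing $s^*s$. It suffices to show that $\xi$ is tight. Suppose that a cover $C$ for some $e\in\xi$ misses $\xi$. By maximality, each $c\in C$ satisfies $ce_c=0$ for some $e_c\in\xi$. The product of $e$ and all the $e_c$ is then a nonzero idempotent below $e$ which annihilates $C$, a contradiction.

(b) Suppose that the basic open set $D_e\setminus\bigcup_{f\in F}D_f$ contains a point $\xi$. Then $\{ef:f\in F\}$ misses $\xi$, so it is not a cover for $e$. Hence some nonzero $g\le e$ annihilates $F$. The set $D_g$ lies in the given open set, and it is nonempty by (a).

(c) Every germ lies in some $\Delta_s$. If $\gamma=[s,\xi]=[t,\xi]$, then $se=te$ for some $e\in\xi$. This element lies in $\Delta^\gamma$, below both $s$ and $t$.

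(d) Let $\gamma=[s,\xi]$ and $\delta=[s,\eta]$, with $\xi\subseteq\eta$. If $\gamma\in\Delta_t$, then $t^*t\in\xi$ and $se=te$ for some $e\in\xi$. Both idempotents lie in $\eta$, so $\delta\in\Delta_t$.

Conversely, suppose that $\Delta^\gamma\subseteq\Delta^\delta$, and write $\gamma=[s,\xi]$. Then $\delta=[s,\eta]$ for some $\eta$. For $e\in\xi$ we have $\gamma\in\Delta_{se}$, so $\delta\in\Delta_{se}$. Thus $s^*se\in\eta$, whence $e\in\eta$. Therefore $\gamma\le\delta$.

By (d), the relation $\le$ is reflexive and transitive. It is antisymmetric because two elements of a slice with the same source coincide. ∎

The next two lemmas translate the algebra of covers into statements about sets.

**3.4. Lemma.** *Let $\pi:S\to G^{op}$ be a homomorphism with compact values satisfying (3.1.a) and (3.1.b). A finite set $C$ of idempotents below $e\in E(S)$ is a cover for $e$ if and only if $\pi_e=\bigcup_{c\in C}\pi_c$.*

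*Proof.* The set $W=\pi_e\setminus\bigcup_{c\in C}\pi_c$ is open, since $G^{(0)}$ is Hausdorff. If a nonzero $g\le e$ annihilates $C$, then $\varnothing\ne\pi_g\subseteq W$.

Conversely, if $W$ is nonempty, it contains a nonempty $\pi_f$ with $f$ idempotent. Put $g=ef$. Then $\pi_g=\pi_f$, so $g\neq0$. For $c\in C$ we have $\pi_{gc}=\pi_f\cap\pi_c=\varnothing$, so $gc=0$. ∎

**3.5. Lemma.** *Let $\pi$ be a model of $S$ on $G$.*

(i) *For $s\in S$ and finite $F\subseteq S$, one has $\pi_s\subseteq\bigcup_{t\in F}\pi_t$ if and only if $s^*s$ has a cover $C$ such that each $c\in C$ satisfies $sc=tc$ for some $t\in F$. In particular,*
$$\pi_s\subseteq\pi_t\ \Leftrightarrow\ s\preccurlyeq t .$$

(ii) *Every open up-set $U\subseteq G$ is a union of sets of the form $\pi_s$.*

*Proof.* (i) Given such a cover, (3.4) yields $\pi_s=\pi_s\pi_{s^*s}=\bigcup_{c\in C}\pi_{sc}$. Moreover, $sc=tc$ implies $\pi_{sc}\subseteq\pi_t$.

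Conversely, assume the inclusion. By (3.1.c) and compactness, $\pi_s=\pi_{u_1}\cup\dots\cup\pi_{u_n}$, where each $u_i$ is below $s$ and below some $t_i\in F$. Applying $d$ and then (3.4), we see that the idempotents $c_i=u_i^*u_i$ form a cover for $s^*s$. They satisfy $sc_i=u_i=t_ic_i$.

(ii) Let $\gamma\in U$ and $s\in\pi^\gamma$. By (3.2), the sets $\pi_u\setminus U$, with $u\in\pi^\gamma$ and $u\le s$, form a downward directed family of closed subsets of $\pi_s$. A point $\delta$ common to all of them would satisfy $\pi^\gamma\subseteq\pi^\delta$, hence $\delta\ge\gamma$, hence $\delta\in U$. This is impossible. By compactness one of these sets is empty, which means that $\gamma\in\pi_u\subseteq U$. ∎

## 4. Uniqueness of models

The criterion in (3.5.i) refers only to $S$. Thus all models of $S$ satisfy the same inclusions, and this is enough to match up their points.

**4.1. Theorem.** *Let $\pi$ and $\sigma$ be models of $S$ on $G$ and $H$, respectively. There is a unique isomorphism of groupoids with order $\varphi:G\to H$ such that $\varphi(\pi_s)=\sigma_s$ for all $s\in S$.*

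*Proof.* Fix $\gamma\in G$ and $s\in\pi^\gamma$. Let $u\in\pi^\gamma$ with $u\le s$, and let $F\subseteq S\setminus\pi^\gamma$ be finite. The set $\pi_u\setminus\bigcup_{t\in F}\pi_t$ contains $\gamma$. By (3.5.i), the set
$$\sigma_u\setminus\bigcup_{t\in F}\sigma_t$$
is therefore nonempty too. As $u$ and $F$ vary, these sets form a downward directed family of closed subsets of the compact space $\sigma_s$. So they have a common point $\varphi(\gamma)$, and by (3.2) it satisfies
$$\sigma^{\varphi(\gamma)}=\pi^\gamma. \tag{4.1.1}$$
This equation determines $\varphi(\gamma)$. Exchanging $\pi$ and $\sigma$ produces an inverse for $\varphi$. Hence $\varphi$ is the unique bijection carrying each $\pi_s$ onto $\sigma_s$, and it is an order-isomorphism by (3.1.d).

By (3.2), the sets $\pi_u$ with $u\le s$ are clopen in $\pi_s$ and separate its points. Since $\pi_s$ is compact and Hausdorff, they and their complements generate its topology. The same holds for $\sigma$, so $\varphi$ restricts to a homeomorphism $\pi_s\to\sigma_s$. These open sets cover $G$ and $H$, so $\varphi$ is a homeomorphism.

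It remains to treat products. If $\gamma\in\pi_s$, then, since $\pi_s$ is a slice, for every $u\in S$ we have
$$d(\gamma)\in\pi_u\Leftrightarrow\gamma\in\pi_{su},\qquad r(\gamma)\in\pi_u\Leftrightarrow\gamma\in\pi_{us}.$$
The same equivalences hold for $\sigma$ and $\varphi(\gamma)$, so (4.1.1) shows that $\varphi$ commutes with $d$ and $r$. Thus $\gamma\in\pi_s$ and $\delta\in\pi_t$ are composable exactly when their images are. In that case $\varphi(\gamma)\varphi(\delta)$ and $\varphi(\gamma\delta)$ both lie in the slice $\sigma_{st}$ and have source $\varphi(d(\delta))$. They are therefore equal. ∎

## 5. Consonances and the main theorem

We can now recognize consonances by their effect on models.

**5.1. Theorem.** *Let $\pi$ be a model of $T$ on $G$, and let $h:S\to T$ be a homomorphism. Then $h$ is a consonance if and only if $\sigma=\pi\circ h$ is a model of $S$ on $G$.*

*Proof.* We first restate (2.2). By (3.5.i), tight injectivity says that
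$$\sigma_s=\sigma_u\ \Rightarrow\ s\approx u. \tag{5.1.1}$$
Also, $h(s)\preccurlyeq t$ means that $\sigma_s\subseteq\pi_t$. Suppose this holds for every $s$ in a finite set $R$. By (3.4), the set $\{h(s^*s)t^*t:s\in R\}$ is a cover for $t^*t$ exactly when $d(\pi_t)=\bigcup_{s\in R}d(\sigma_s)$. As $d$ is injective on $\pi_t$, tight surjectivity says that
$$\text{each }\pi_t\text{ is a finite union of sets of the form }\sigma_s. \tag{5.1.2}$$

If $\sigma$ is a model, then (3.5.i) gives (5.1.1). Since $\pi_t$ is a compact open up-set, (3.5.ii) gives (5.1.2).

Conversely, assume (5.1.1) and (5.1.2). Each $\sigma_s$ is one of the $\pi_t$, and each $\pi_t$ is a union of sets $\sigma_s$. So $\sigma$ inherits (3.1.b), (3.1.d) and the first half of (3.1.c) from $\pi$.

To check (3.1.a), suppose that $\sigma_s=\varnothing=\sigma_0$. Then $s\preccurlyeq0$, so $s^*s$ has a cover whose members all satisfy $c=s^*sc=0$. This forces $s=0$. We may now apply Lemma (3.4) to $\sigma$.

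Finally, let $s,u\in\sigma^\gamma$. By (3.1.c) for $\pi$, together with (5.1.2), there is $v\in S$ such that
$$\gamma\in\sigma_v\subseteq\sigma_s\cap\sigma_u .$$
Setting $e=v^*v$, we get $\sigma_{se}=\sigma_v=\sigma_{ue}$, so $se\preccurlyeq ue$. Thus $s^*se$ has a cover $C$ such that $sc=sec=uec=uc$ for all $c\in C$. Since $d(\gamma)\in\sigma_{s^*se}$, Lemma (3.4) gives $c\in C$ with $d(\gamma)\in\sigma_c$. Then $sc=uc$ belongs to $\sigma^\gamma$ and lies below $s$ and $u$. ∎

**5.2. Corollary.** *A homomorphism $h:S\to T$ is a consonance if and only if some isomorphism of groupoids with order $G_\tau(S)\to G_\tau(T)$ carries $\Delta_s$ onto $\Delta_{h(s)}$ for every $s\in S$.*

*Proof.* By (3.3) and (5.1), $h$ is a consonance exactly when $s\mapsto\Delta_{h(s)}$ is a model of $S$. In that case (4.1) provides the isomorphism. Conversely, an isomorphism carries models to models. ∎

The last ingredient is a model through which all models on a given groupoid factor.

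**5.3. Proposition.** *Suppose that $G$ carries a model $\pi$ of some inverse semigroup. Then $\mathcal U(G)$ is an inverse subsemigroup of $G^{op}$, and the inclusion $\iota:\mathcal U(G)\to G^{op}$ is a model.*

*Proof.* By (3.5.ii), the members of $\mathcal U(G)$ are precisely the slices which are finite unions of sets $\pi_s$. This class is closed under products and inverses, because $\pi$ is a homomorphism.

For $\iota$, condition (3.1.a) is trivial. As $\mathcal U(G)$ consists of up-sets and includes every $\pi_s$, conditions (3.1.b), (3.1.d) and the first half of (3.1.c) pass from $\pi$ to $\iota$. If $\gamma\in U\cap V$, with $U,V\in\mathcal U(G)$, then (3.5.ii) gives $s$ such that $\gamma\in\pi_s\subseteq U\cap V$. This is the second half of (3.1.c). ∎

**5.4. Theorem** (Exel). *For inverse semigroups $S_1$ and $S_2$ with zero, these conditions are equivalent:*

(i) *the groupoids with order $G_\tau(S_1)$ and $G_\tau(S_2)$ are isomorphic,*

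(ii) *$S_1$ is consonant to $S_2$,*

(iii) *some inverse semigroup $T$ receives consonances $h_1:S_1\to T$ and $h_2:S_2\to T$.*

*Proof.* (iii⇒ii) This holds by definition.

(ii⇒i) Apply (5.2) to each consonance in the chain.

(i⇒iii) Put $G=G_\tau(S_1)$ and $T=\mathcal U(G)$. By (3.3) and (i), each $S_i$ has a model on $G$. Its values are compact up-slices, so it has the form $\iota\circ h_i$ for a homomorphism $h_i:S_i\to T$. Since $\iota$ is a model by (5.3), Theorem (5.1) shows that $h_i$ is a consonance. ∎

## 6. Tight envelopes and tight-like groupoids

We close by deducing [5, 10.8, 10.9 and 12.10].

The *tight envelope* of $S$ is $S^\tau=\mathcal U(G_\tau(S))$. An inverse semigroup is *flat* if $\preccurlyeq$ agrees with $\le$. Elements $s$ and $t$ are *compatible* if $s^*t$ and $st^*$ are idempotent. An inverse semigroup is *distributive* if finite sets of pairwise compatible elements have joins, and multiplication distributes over these joins.

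**6.1. Corollary.** *The envelope $S^\tau$ is flat, distributive and consonant to $S$. Every flat inverse semigroup $T$ consonant to $S$ embeds in $S^\tau$. If $T$ is also distributive, then $T\cong S^\tau$.*

*Proof.* By (5.1) and (5.3), $\Delta:S\to S^\tau$ is a consonance. Flatness is (3.5.i) applied to $\iota$. A finite union of pairwise compatible compact up-slices is again a compact up-slice, and products distribute over unions. So $S^\tau$ is distributive.

By (5.4), $T$ has a model $\pi$ on $G_\tau(S)$. Flatness and (3.5.i) make $\pi:T\to S^\tau$ injective.

Suppose that $T$ is distributive, and write a given $U\in S^\tau$ as $\pi_{t_1}\cup\dots\cup\pi_{t_n}$. The $\pi_{t_i}$ are pairwise compatible, so by injectivity the $t_i$ are too. Let $t=\bigvee_i t_i$. If an idempotent $g\le t^*t$ annihilates every $t_i^*t_i$, then $tg=\bigvee_i t_ig=0$, whence $g=0$. So the $t_i^*t_i$ form a cover for $t^*t$, and (3.4) gives $\pi_t=\bigcup_i\pi_{tt_i^*t_i}=U$. ∎

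For a unit $x$ of a groupoid with order, let $\mathcal N_x$ be the family of compact open up-sets of the ordered space $G^{(0)}$ which contain $x$.

**6.2. Definition.** A groupoid with order $G$ is *tight-like* if

(a) inversion preserves the order, and so does multiplication where it is defined,

(b) for each $\gamma\in G$ and each unit $x\ge d(\gamma)$, exactly one $\delta\ge\gamma$ has source $x$,

(c) $\mathcal U(G)$ covers $G$,

(d) each $\mathcal N_x$ is nonempty and has intersection $\{y\in G^{(0)}:y\ge x\}$,

(e) the maximal elements of $G^{(0)}$ are dense in it.

This restates [5, 11.1, 12.1 and 12.5]. The range version of (b), required there, follows by inversion, and ampleness follows from (d).

**6.3. Corollary.** *The assignments $S\mapsto G_\tau(S)$ and $G\mapsto\mathcal U(G)$ are mutually inverse, up to isomorphism, between flat distributive inverse semigroups and tight-like groupoids.*

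*Proof.* We first check that $G_\tau(S)$ is tight-like. Inversion preserves the order by (3.1.d). Suppose that $\gamma\le\gamma'$ and $\delta\le\delta'$, that both products are defined, and that $\gamma\delta\in\Delta_u$. Pick $t\in\Delta^\delta$. Then $\gamma\in\Delta_{ut^*}$, so $\gamma'\delta'\in\Delta_{ut^*}\Delta_t\subseteq\Delta_u$. This proves (a).

For (b), if $\gamma=[s,\xi]$ and $\xi\subseteq\eta$, take $\delta=[s,\eta]$. It is unique because $\Delta_s$ is an up-slice. The sets $\Delta_s$ and $D_e$ give (c) and (d). Every nonempty $D_e$ contains a maximal filter, so (3.1.b) gives (e).

Now let $G$ be any tight-like groupoid. By (a), $d$ preserves the order and $\mathcal U(G)$ is closed under inverses. Let $U,V\in\mathcal U(G)$. The slice $UV$ is compact, being a continuous image of a closed subset of $U\times V$. Suppose that $\delta\ge\alpha\beta$, with $\alpha\in U$ and $\beta\in V$. By (b) there is $\beta'\ge\beta$ with source $d(\delta)$. Then $\delta\beta'^{-1}\ge\alpha$, so $\delta=(\delta\beta'^{-1})\beta'\in UV$. Thus $\mathcal U(G)$ is an inverse semigroup.

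If $\gamma$ lies above a unit $y$, then so does $d(\gamma)$, and uniqueness in (b) gives $\gamma=d(\gamma)$. Hence $\mathcal N_x\subseteq\mathcal U(G)$. By (d) and compactness,
$$\text{an open subset of }G^{(0)}\text{ containing all units }y\ge x\text{ contains a member of }\mathcal N_x. \tag{6.3.1}$$

We claim that the inclusion of $\mathcal U(G)$ in $G^{op}$ is a model. Condition (3.1.a) is trivial, and (3.1.b) follows from (e) and (6.3.1).

The first half of (3.1.c) is (c). For the second, let $\gamma\in U\cap V$, with $U,V\in\mathcal U(G)$. By (b), the open set $d(U\cap V)$ contains all units above $d(\gamma)$. It therefore contains some $W\in\mathcal N_{d(\gamma)}$, and then $\gamma\in UW\subseteq U\cap V$.

For the nontrivial half of (3.1.d), suppose that $\delta$ lies in every member of $\mathcal U(G)$ containing $\gamma$, and fix one such member $U$. Then $\delta\in UW$ for all $W\in\mathcal N_{d(\gamma)}$, so $d(\delta)\ge d(\gamma)$. The element above $\gamma$ with source $d(\delta)$ lies in the slice $U$, so it equals $\delta$. This proves the claim.

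By (4.1), $G\cong G_\tau(\mathcal U(G))$. Thus $\mathcal U(G)$ is isomorphic to its own envelope, so it is flat and distributive. Finally, if $S$ is flat and distributive, then $\mathcal U(G_\tau(S))\cong S$ by (6.1). ∎
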